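# Associahedra and Multiplihedra with Product Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every face of a permutahedron, multiplihedron or associahedron is combinatorially a product of smaller ones. We study the convex realizations in which these products are affine. For the associahedron they form a smooth manifold, which we describe by closed chains of flags. We classify those that are locally convex in the sense of Leung and Reiner: their normal fans are exactly the secondary fans of convex polygons and the limits of such fans, and they form a contractible space. This places the secondary, Loday, Hohlweg–Lange and g-vector associahedra in one family, and answers questions of Ceballos and Ziegler within this class. Under a strict form of local convexity we also classify multiplihedra, by pairs of convex polygons, and permutahedra, by combinatorial cubes. These spaces are contractible too.

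## Introduction

Forcey, Lauve and Sottile [FLS] organize several Hopf structures along a chain of polytopes,

$$\mathfrak S_n \twoheadrightarrow \mathcal M_n \twoheadrightarrow \mathcal Y_n,$$

running from the permutahedron through the multiplihedron to the associahedron. These polytopes suit algebra because their faces are products of smaller polytopes of the same kinds. That is a statement about face lattices. We ask which convex realizations make it true in geometry.

The question is part of a problem of Ceballos and Ziegler [CZ]. They ask whether the realization space of the associahedron is connected or contractible, and how its known realizations are related. In particular, they ask whether those built from cluster algebras or Minkowski sums are limits of secondary polytopes.

### The familiar realizations

*Associahedra.* The secondary polytope of a convex polygon is an associahedron [GKZ]. A second family has g-vector fans as normal fans [HPS]. It includes the associahedra of Loday [Lo], Hohlweg–Lange [HL] and Chapoton–Fomin–Zelevinsky [CFZ]. None of these three is normally equivalent to a secondary polytope of a convex polygon [CSZ].

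*Multiplihedra.* These were first realized by Forcey [Fo]. Kerr and Palcic [KP] obtain them as secondary polytopes of three-dimensional configurations.

*Cubes.* Adiprasito, Kalmanovich and Nevo [AKN] proved that the whole realization space of the cube is contractible.

### The classification

We impose a condition on 2-faces only: any two consecutive angles sum to at least $\pi$. This forces all faces to be affine products. It also forces an associahedron to come from a convex polygon, possibly in the limit (Theorem 5). A strict form of the condition forces a multiplihedron to come from two polygons, one for the source and one for the target of a map (Theorem 7). The same strict form forces a permutahedron to come from a cube (Theorem 8).

The Ceballos–Ziegler question for *all* realizations remains open; we settle it for the locally convex ones.

Section 1 fixes terms, and Section 2 gives the constructions and results. Section 3 treats the associahedron, and Section 4 the other two families.

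## 1. Combinatorial and geometric data

### 1.1. Triangulations and painted triangulations

The vertices of $\mathcal Y_n$ are the triangulations of an $m$-gon, where $m=n+2$. Its facets are the diagonals and its edges are the flips.

A vertex of $\mathcal M_n$ is a triangulation of the polygon $0,1,\dots,n$ with some triangles *painted*. The triangles form a tree rooted at the edge $0n$, and the parent of a painted triangle must be painted. An edge of $\mathcal M_n$ either flips two triangles of the same color or paints one triangle. There are three kinds of 2-faces:

- quadrilaterals, from two independent moves;
- pentagons, from flips within one color;
- hexagons, from the six painted triangulations of a quadrilateral.

We write a triangle as $ikj$ with $i<k<j$, and call $k$ its *middle*. Each of $1,\dots,n-1$ is the middle of exactly one triangle of a triangulation. The standard normal fan $\Sigma^0$ of $\mathcal M_n$ lies in $\mathbb R^{n-1}$ (see [CP]). The cone of a painted triangulation consists of those $z$ for which the coordinate at the middle of a triangle weakly increases from parent to child, is $\le0$ on painted triangles, and is $\ge0$ on the others.

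The facets of $\mathfrak S_n$ are the proper nonempty subsets of $[n]$, and its vertices are the maximal chains of these.

### 1.2. Local convexity

Faces are labeled throughout. Polytopes are taken up to affine maps, and their inner normal fans up to linear maps.

**Definition 1.** A polygon is *wide* if any two consecutive angles sum to at least $\pi$, and *strictly wide* if all these sums exceed $\pi$. A polytope is

- *factorizable* if its quadrilateral 2-faces are parallelograms;
- *locally convex* if all its 2-faces are wide;
- *round* if it is factorizable and its other 2-faces are strictly wide.

These notions are affinely invariant. A wide quadrilateral is a parallelogram, so round implies locally convex, which implies factorizable.

Suppose a face of a factorizable polytope is combinatorially $P\times P'$. Each face (edge)$\times$(edge) is a parallelogram, so the position of a vertex is a sum of functions of its two factors. The face is thus an affine product.

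For a complete simplicial fan, each wall gives a relation

$$\alpha v+\beta v'=\sum_w\gamma_w\,w,\qquad \alpha,\beta>0. \tag{1}$$

Here $w$ runs over the rays of the wall, and $v,v'$ complete it to maximal cones. Project along all rays of the wall except $w$. This gives the normal fan of a 2-face, with consecutive rays $v,w,v'$. The two angles on the edge normal to $w$ sum to more than, exactly, or less than $\pi$ according as $\gamma_w$ is positive, zero, or negative.

So Definition 1 applies to complete simplicial fans, polytopal or not. Local convexity says that all $\gamma_w\ge0$, which is the condition of Leung and Reiner [LR].

### 1.3. From fans to polytopes

**Lemma 2.** *Let $\mathcal F$ be one of the spaces of fans below. Suppose that near each point of $\mathcal F$ a polytope with the given normal fan can be chosen continuously. Then the space of all realizations with normal fan in $\mathcal F$ is homotopy equivalent to $\mathcal F$.*

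*Proof.* A linear map preserving all edge directions is scalar on each pentagon and hexagon. Such faces link all the edges at a vertex (an unpainted vertex, for $\mathcal M_n$), so the map is scalar. Hence polytopes over the same point of $\mathcal F$ can be given the same normal fan and volume, uniquely up to translations and a common linear map. Their convex Minkowski combinations have that fan too. A partition of unity now gives a global section, and straight lines retract the space onto it. ∎

## 2. Three constructions

### 2.1. Polygons

Let $p_1,\dots,p_m\in\mathbb R^3$ be in general position, with indices read cyclically. Write $[ikj]=\det(p_i,p_k,p_j)$, and let $(i,j)$ be the arc of vertices strictly between $i$ and $j$. Let $V$ be the quotient of $\mathbb R^m$ by the vectors $(\ell(p_k))_k$ with $\ell$ linear, and let $e_k\in V$ be the image of the $k$th unit vector. Put

$$u_{ij}=\sum_{k\in(i,j)}[ikj]\,e_k .$$

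Then $u_{ij}=u_{ji}$, and this vector vanishes when $ij$ is a boundary edge.

If $\sum_{a\in Q}\lambda_ap_a=0$ is the dependency, or *circuit*, on a set $Q$ of four vertices, then

$$\sum_{\{a,b\}\subset Q}\lambda_a\lambda_b\,u_{ab}=0. \tag{2}$$

Indeed, writing each pair with $a<b$, the coefficient of $e_k$ is $\det\bigl(\sum_{a<k}\lambda_ap_a,\;p_k,\;\sum_{b>k}\lambda_bp_b\bigr)=0$. The coefficients in (2) are the self-stress on four points used by Rote, Santos and Streinu [RSS].

Suppose the $p_k$ are the homogeneous coordinates of a counterclockwise convex polygon. Then the $u_{ij}$ are the rays of its *secondary fan* [GKZ], in which the cone of a triangulation consists of the heights whose interpolation is convex. The signs of $\lambda$ alternate around $Q$, so (2) shows that this fan is round.

Let $\mathcal C_m$ be the space of convex $m$-gons up to projective equivalence. It is an open cell of dimension $2m-8$: normalize four vertices, and each further vertex ranges over an open triangle.

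**Example 3.** Take $p_k=(1,t^k,t^{2k})$. As $t\to\infty$ we have $[ikj]\sim t^{k+2j}$ for $i<k<j$. After rescaling the $e_k$ and the rays, $u_{ij}$ tends to $\sum_{i<k<j}e_k$. The limit is Loday's fan.

### 2.2. Pairs of polygons, and cubes

Let $x_0,\dots,x_n$ be real numbers with $x_i<x_j$ whenever $j\ge i+2$. For a triangle $t=ikj$ and $f\in\mathbb R^{n+1}$, put

$$\lambda_t(f)=(x_j-x_i)f_k-(x_j-x_k)f_i-(x_k-x_i)f_j .$$

**Definition 4.** A *pair of polygons* is such an $x$ together with $y,y'\in\mathbb R^{n+1}$ satisfying $\lambda_t(y)>0$ and $\lambda_t(y')>0$ for all $t$. Thus $(x_i,y_i)$ and $(x_i,y'_i)$ are two clockwise convex polygons with the same abscissas. Translate one of them so that $y_i>y_i'$ for all $i$.

For $t=ikj$ let $Y_t=y_i+y_k+y_j$, and define $Y'_t$ likewise. Let $M(x,y,y')$ be the convex hull, over all painted triangulations, of the points

$$-\sum_{t\text{ unpainted}}Y_t\,\lambda_t\;-\sum_{t\text{ painted}}Y'_t\,\lambda_t . \tag{3}$$

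Next, let $w_S\in\mathbb R^{n+1}$, for $S\subseteq[n]$, be homogeneous coordinates for the vertices of a combinatorial $n$-cube. Its *diagonal fan* consists of the cones spanned by chains of the $w_S$, taken modulo $w_\emptyset$ and $w_{[n]}$.

### 2.3. Main results

An *associahedral fan* is a complete simplicial fan whose rays are indexed by the diagonals of the $m$-gon and whose maximal cones are indexed by its triangulations.

**Theorem 5.** *Let $m\ge5$.*

1. *An associahedral fan is round if and only if it is the secondary fan of a convex $m$-gon. The polygon is unique up to projective equivalence.*
2. *An associahedral fan is locally convex if and only if it is a limit of such secondary fans. Every locally convex associahedral fan is polytopal.*
3. *The factorizable associahedra form a smooth manifold of dimension $2m-9+\binom{m-2}{2}$. On a dense open subset, their facet normals are $\pm u_{ij}$ for a configuration in general position.*
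4. *The locally convex associahedra form a contractible manifold with corners of the same dimension.*

In the g-vector fan of any initial triangulation, each wall relation is $v_{ac}+v_{bd}=v_{ab}+v_{cd}$ or $v_{ac}+v_{bd}=v_{ad}+v_{bc}$ [HPS]. These fans are therefore locally convex.

**Corollary 6.** *Every g-vector fan of type A is a limit of secondary fans of convex polygons. All polytopes having one of these normal fans, g-vector or secondary, lie in one contractible family.*

**Theorem 7.** *Let $n\ge4$. Each $M(x,y,y')$ is a round multiplihedron, and every round multiplihedron has the normal fan of some $M(x,y,y')$. The space of round multiplihedra is contractible.*

**Theorem 8.** *Let $n\ge3$. Taking diagonal fans is a bijection from projective classes of combinatorial $n$-cubes to normal fans of round permutahedra. The space of round permutahedra is contractible.*

The spaces of round fans for $\mathcal Y_n$, $\mathcal M_n$ and $\mathfrak S_n$ have dimensions $2(n-2)$, $3(n-2)$ and $n(n-2)$.

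## 3. Proof of the result on associahedra

Put $d=m-3$ and $V=\mathbb R^d$. Write $v_{ij}$ for the ray of the diagonal $ij$, and set $v_{ij}=0$ for boundary edges.

By Section 1.2, an associahedral fan is factorizable exactly when the relation (1) of a flip involves only the diagonals and sides of its quadrilateral $Q$. The relation then depends only on $Q$. The fan is round when, in addition, every side of $Q$ that is a diagonal has a positive coefficient. We write $\doteq$ for equality up to a positive factor.

### 3.1. Complete polygons

A *complete polygon* assigns to each arc $(i,j)$ with at most $d$ vertices a subspace $E_{ij}\subseteq V$ of dimension $|(i,j)|$, increasing with the arc. It is *transverse* if

$$E_{ik}\oplus E_{kj}\oplus E_{ji}=V$$

for all $i,k,j$ in cyclic order. This is a discrete form of Labourie's 3-hyperconvexity [La].

**Lemma 9.** *Factorizable associahedral fans in $V$, up to a global sign, form an open subset of the space of transverse complete polygons. The correspondence satisfies $\mathbb Rv_{ij}=E_{ij}\cap E_{ji}$, and*

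$$E_{ij}=E_{ik}\oplus E_{kj}\oplus\mathbb Rv_{ij}\qquad\text{for each diagonal } ij \text{ and } k\in(i,j). \tag{4}$$

*Proof.* Given the fan, let $E_{ij}$ be the span of the rays with both ends in the closed arc from $i$ to $j$. Flips inside this subpolygon have relations involving only such rays. So $v_{ij}$ and the diagonals of any one triangulation of the subpolygon form a basis of $E_{ij}$. This gives the dimensions and transversality.

Conversely, take a transverse complete polygon. For a diagonal $ij$ and $k\in(i,j)$, the space $E_{ik}\oplus E_{kj}$ is a hyperplane of $E_{ij}$ complementary to $E_{ji}$. So $E_{ij}\cap E_{ji}$ is a line $\mathbb Rv_{ij}$, and (4) holds. By induction, every triangulation gives a basis of $V$.

Consider the linear relation of a flip, and a side $ij$ of its quadrilateral that cuts off the arc $(i,j)$. The terms strictly beyond $ij$ lie in $E_{ij}$, and all other terms lie in $E_{ji}$. So the former sum to a multiple of $v_{ij}$, and by (4) they all vanish. The relation therefore involves only the quadrilateral.

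The graph of crossing pairs of diagonals is connected. Since $\alpha,\beta>0$ in (1), the lines determine the rays up to one global sign. Finally, small perturbations of a complete simplicial fan are again such fans, which gives openness. ∎

Fix a spanning tree of the crossing graph, and scale the rays so that $\alpha=\beta$ along it. This determines their generators up to a common positive factor. Then send the rays of one fixed triangulation to the standard basis. This gives a global slice $\mathcal F$ for the action of $GL(V)$ on factorizable fans. Scale all relations so that $\alpha+\beta=1$.

### 3.2. Smoothness

For each arc with $2\le|(i,j)|\le d$, let $s_{ij}$ be the coefficient $\gamma$ of $v_{ij}$ in the relation of the quadrilateral $(i,i+1,j-1,j)$.

**Proposition 10.** *The space $\mathcal F$ is a smooth manifold of dimension $2m-8$. At each point, those $s_{ij}$ that vanish are part of a local coordinate system.*

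*Proof.* Let $F_i$ be the complete flag $E_{i,i+2}\subset\dots\subset E_{i,i+d}$. We pass from $F_i$ to $F_{i+1}$ in $d-1$ steps, replacing $E_{i,j-1}$ by $E_{i+1,j}$ for $j=i+3,\dots,i+d+1$ in turn. So a complete polygon is a sequence of flags $F^0,\dots,F^N$, with $N=m(d-1)$, in which each step may change only one prescribed subspace and $F^N=F^0$.

Drop the condition $F^N=F^0$. The resulting space $Z$ is an iterated $\mathbb P^1$-bundle over the flag manifold, as in the Bott–Samelson construction (see [Ma]). Call a step *idle* if it changes nothing. Each idle locus is pulled back from a section of one of these bundles, so the idle loci are smooth hypersurfaces with normal crossings.

Fix a transverse complete polygon, and let $Z'\subseteq Z$ be the intersection of the idle loci through it. We claim that the map $(F^0,F^N)$ on $Z'$ is transverse to the diagonal at this point.

Let $\mathfrak b_t\subset\mathfrak{gl}(V)$ be the stabilizer of $F^t$. For $X\in\mathfrak b_t$, apply $\exp(\tau X)$ to $F^t,\dots,F^N$. This path stays in $Z'$, fixes $F^0$, and moves $F^N$ by $X$. So it suffices to show that $\sum_t\mathfrak b_t=\mathfrak{gl}(V)$.

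An operator orthogonal to every $\mathfrak b_t$ under the trace form is nilpotent and preserves every $E_{ij}$. It preserves each line $E_{ij}\cap E_{ji}$, so it kills every $v_{ij}$, and is zero. This proves the claim.

Thus the transverse complete polygons form a manifold of dimension $N$, on which the idle loci still have normal crossings. The plane $E_{ij}/E_{i+1,j-1}$ has basis $v_{i,j-1},v_{ij}$, and in it

$$\beta\,v_{i+1,j}=-\alpha\,v_{i,j-1}+s_{ij}\,v_{ij}.$$

So $s_{ij}$ is a local defining equation for the idle locus of its step. The $s_{ij}$ are invariant under $GL(V)$. Passing to the slice leaves dimension $m(d-1)-(d^2-1)=2m-8$. ∎

### 3.3. Signs

**Lemma 11.** *A fan in $\mathcal F$ is locally convex if and only if all $s_{ij}\ge0$. It is round if and only if all $s_{ij}>0$.*

*Proof.* Let $ij$ be a diagonal, and let $i<k<l<j$ along its arc. Write $\gamma(i,k,l,j)$ for the coefficient of $v_{ij}$ in the relation of this quadrilateral. Put $U=E_{il}+E_{lj}$. For $i\le a<c<l$, the relation of $(a,c,l,j)$ reads

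$$v_{cj}\doteq\gamma(a,c,l,j)\,v_{aj}\pmod U. \tag{5}$$

Since $v_{ij}\notin U$, this gives $\gamma(i,k,l,j)\doteq\prod_{i\le a<k}\gamma(a,a+1,l,j)$. The mirror argument applied to each factor gives

$$\gamma(i,k,l,j)\doteq\prod_{i\le a<k,\ \ l<b\le j}s_{ab}. \tag{6}$$

Both assertions follow. ∎

**Lemma 12.** *If all $s_{ij}\ne0$, then the rays are $\pm u_{ij}$ for a configuration $p$ in general position. If all $s_{ij}>0$, then the fan is the secondary fan of a convex polygon, unique up to projective equivalence.*

*Proof.* Put $e_k=v_{k-1,k+1}$. Let $ij$ be a diagonal and $k\in(i,j)$. By (5), (6) and their mirror images, $v_{ij}$ is a nonzero multiple of $v_{k-1,j}$, and hence of $e_k$, modulo $E_{ik}+E_{kj}$. The multiple is positive if all $s_{ab}>0$. By (4) and induction, the $e_k$ with $k\in(i,j)$ form a basis of $E_{ij}$. In the positive case, $v_{ij}$ has positive coordinates in this basis.

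The dependencies among $e_1,\dots,e_m$ form a three-dimensional space. A basis of it defines vectors $p_k\in\mathbb R^3$ and identifies $V$ with the space of Section 2.1. Transversality says that any $d$ of the $e_k$ are independent, so the $p_k$ are in general position. The nonzero vector $u_{ij}=u_{ji}$ lies in $E_{ij}\cap E_{ji}$. So $v_{ij}\doteq\varepsilon_{ij}u_{ij}$ for a sign $\varepsilon_{ij}$.

In the positive case, every cyclically ordered triangle with the diagonal $ij$ as a side therefore has determinant of sign $\varepsilon_{ij}$. Diagonals with a common endpoint lie in a common triangle, and the diagonals form a connected graph. So all these determinants have one sign, which we may take to be positive.

The functional $\sum_k\det(p_k,p_{k+1},\cdot)$ is then positive on every $p_i$. After positive rescaling, the $p_i$ are the vertices of a convex polygon, and our fan is its secondary fan. The only choices made were the basis and the positive scales of the $e_k$, which gives uniqueness. ∎

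By Proposition 10 and these two lemmas, the locally convex fans form a manifold with corners $\mathcal F^{\ge0}$ whose interior is $\mathcal C_m$. In particular, the secondary fans are dense in $\mathcal F^{\ge0}$.

### 3.4. Support numbers

A limit of polytopal fans need not be polytopal, so one more step is needed.

**Proposition 13.** *Every fan in $\mathcal F^{\ge0}$ is polytopal.*

*Proof.* For a function $h$ on the diagonals and a quadrilateral $Q=(a,b,c,e)$, put

$$\kappa_Q(h)=\alpha h_{ac}+\beta h_{be}-\sum_\delta\gamma_\delta h_\delta ,$$

where $\delta$ runs over the sides of $Q$ that are diagonals. We need $h$ with all $\kappa_Q(h)>0$.

First we construct, for each diagonal $kl$, a function $z$ supported on the diagonals at $k$, with

$$z_{kl}=1\qquad\text{and}\qquad\kappa_Q(z)\ge0\ \text{ for all }Q. \tag{7}$$

By (4), there is a functional $\varphi$ on $E_{kl}$ that vanishes on $E_{k+1,l}$ and equals 1 on $v_{kl}$. Likewise there is $\psi$ on $E_{lk}$ that vanishes on $E_{l,k-1}$ and equals 1 on $v_{kl}$. Put $z_{kj}=\varphi(v_{kj})$ for $j\in(k,l)$, and $z_{kj}=\psi(v_{kj})$ for $j\in(l,k)$.

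This function depends continuously on the fan, so it suffices to check (7) for a convex polygon, with $v_{ij}=u_{ij}$. There

$$z_{kj}=\min\left(\frac{[k,k+1,j]}{[k,k+1,l]},\ \frac{[j,k-1,k]}{[l,k-1,k]}\right).$$

Indeed, the two expressions are linear in $p_j$ and agree on the line through $p_k$ and $p_l$, and the first is smaller at $j=k+1$. Both vanish at $p_k$, and the formula gives 0 on the two boundary edges at $k$.

If $k\notin Q$, then $\kappa_Q(z)=0$. If $Q=(k,a,b,c)$, then (2) gives $\kappa_Q(z)\doteq\lambda_az_{ka}+\lambda_bz_{kb}+\lambda_cz_{kc}$, with $\lambda_b>0>\lambda_a,\lambda_c$. Replace $z$ by the linear function that attains the minimum at $b$. This can only decrease the sum, and it makes the sum zero. So (7) holds.

Now suppose that no $h$ exists. By Gordan's theorem, $\sum_{Q\in\mathcal Q}c_Q\kappa_Q=0$ for some nonempty set $\mathcal Q$ and some $c_Q>0$. Among the diagonals that occur with nonzero coefficient in these $\kappa_Q$, choose $ac$ cutting off a shortest arc.

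Its total coefficient is zero and all $\gamma_\delta\ge0$. So $ac$ is one of the two crossing diagonals of some $Q=(a,k,c,l)\in\mathcal Q$, with $k$ in the short arc. By minimality, neither $ak$ nor $kc$ occurs in $\kappa_Q$. The function $z$ for $kl$ therefore has $\kappa_Q(z)>0$. Together with (7), this contradicts $\sum c_Q\kappa_Q(z)=0$. ∎

*Proof of Theorem 5.* Part (1) follows from (2) and Lemmas 11 and 12. Local convexity is a closed condition, so part (2) follows from the density of secondary fans in $\mathcal F^{\ge0}$ and Proposition 13.

A realization is a fan together with support numbers satisfying open conditions. Up to translation and dilation, these numbers contribute $\binom{m-2}{2}-1$ parameters. So Proposition 10 and Lemma 12 give part (3), and the manifold structure in part (4).

Finally, $\mathcal F^{\ge0}$ is homotopy equivalent to its interior, the cell $\mathcal C_m$. Support numbers that work for one fan work for nearby fans, so Lemma 2 gives contractibility. ∎

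## 4. Two more families

### 4.1. Multiplihedra

*Proof of Theorem 7.* Throughout, $Q=(i,k,l,j)$ has $i<k<l<j$. Its two triangulations are $\{ikj,klj\}$ and $\{ilj,ikl\}$, with the parent listed first. We orient the flip from the first to the second.

**The construction.** Take a pair of polygons. Let $V$ be $\mathbb R^{n+1}$ modulo affine functions of $x$. Put $\varphi_t=\lambda_t/\lambda_t(y)$ and $\varphi'_t=\lambda_t/\lambda_t(y')$. For each triangulation, the $\lambda_t$ form a basis of $V^*$, since they are triangular with respect to the middle vertices.

On each maximal cone of $\Sigma^0$, define a linear isomorphism $z\mapsto f\in V$ as follows. For a triangle $t$ with middle $k$, require $\varphi_t(f)=z_k$ if $t$ is unpainted, and $\varphi'_t(f)=z_k$ if $t$ is painted.

These maps agree on walls. This is clear on a wall $z_k=0$. On the wall $z_k=z_l=c$ of an unpainted flip, $f-cy$ is affine on $Q$, so all four $\varphi_t(f)$ with $t\subset Q$ equal $c$. Painted flips are the same with $y'$.

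Adjacent cones are sent to opposite sides of their wall. This is clear for $z_k=0$. For a flip, both $\varphi_{klj}-\varphi_{ikj}$ and $\varphi_{ikl}-\varphi_{ilj}$ are multiples of the circuit of the polygon on $Q$. The first is positive at $l$ and the second at $k$, so they have opposite directions.

We thus have a piecewise linear map with the same orientation on all cones. A generic $f$ near $y$ has all $\lambda_t(f)>0$, so it can lie only in cones with nothing painted. There the remaining inequalities are those of the secondary fan, so $f$ has exactly one preimage. The map has degree one and positive local degrees, and is therefore a homeomorphism. Its image is a complete fan isomorphic to $\Sigma^0$.

Painting $t$ changes the point (3) by $(Y_t-Y'_t)\lambda_t$, a positive multiple of $\lambda_t$. Since $\lambda_{ikj}+\lambda_{klj}=\lambda_{ilj}+\lambda_{ikl}$, an unpainted flip changes it by

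$$y_k\lambda_{ilj}+y_j\lambda_{ikl}-y_l\lambda_{ikj}-y_i\lambda_{klj}.$$

Up to sign this is $f\mapsto\det(1,x,y,f)|_Q$, and its entry at $l$ is $\lambda_{ikj}(y)>0$. So it is a positive multiple of $\varphi_{klj}-\varphi_{ikj}$. Painted flips are alike. The points (3) therefore define a piecewise linear function that is strictly concave across every wall. Hence our fan is the normal fan of $M(x,y,y')$, which is a multiplihedron.

Each edge vector depends only on its move. So the quadrilaterals are parallelograms, and the pentagons have secondary normal fans.

The hexagon of $Q$ has the unpainted flip at the bottom, the painted flip at the top, and two painting edges on each side. The functional $y$ vanishes on the bottom edge, $y'$ vanishes on the top edge, and both are positive on the painting edges. This gives strict wideness at the four painting edges.

The two sides diverge from the bottom edge, because $\varphi_{ilj}-\varphi_{ikj}$ is positive at $l$. They converge toward the top edge, because the entry of $\varphi'_{klj}-\varphi'_{ikl}$ at $i$ has the sign of $x_l-x_k$. This sign is positive, since $x_i<x_l\le x_k<x_j$ would keep the diagonals $il$ and $kj$ from crossing. So $M(x,y,y')$ is round.

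**The converse.** Let $P$ be a round multiplihedron. Edges of $P$ that perform the same move are linked by quadrilateral faces. For an unpainted flip, unpaint all other triangles and then flip away from $Q$. For a painted flip, paint them all instead. For painting $t$, paint every triangle other than $t$ and its descendants, and then flip away from $t$. So the edge vectors depend only on the moves. Write $\zeta_t$ for the edge that paints $t$.

The facet with nothing painted is a round associahedron. By Theorem 5, its direction space $H$ is the space of dependencies of a convex polygon $p_0,\dots,p_n\in\mathbb R^3$. The flip in $Q$ is a circuit that is positive at $i$ and $l$. Let $r$ be a functional that vanishes on $H$ and increases into $P$.

We claim that $r(\zeta_t)>0$ for all $t$. This holds for triangles on the root edge, since those edges leave the facet. In a strictly wide hexagon, positivity passes from the parent triangle to the child. The claim follows by downward induction on $j-i$, for $t=ikj$.

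Put $\bar\zeta_t=\zeta_t/r(\zeta_t)$. If $t,t'\subset Q$, then $\bar\zeta_t-\bar\zeta_{t'}$ lies in $H$ and in the plane of the hexagon. So it is a multiple of the circuit on $Q$.

Fix $t_0$, and consider $\bar\zeta_t-\bar\zeta_{t_0}\in H\subset\mathbb R^{n+1}$. Its $a$th coordinate is the same for all $t$ avoiding $a$, since these triangles are linked by quadrilaterals avoiding $a$. Subtracting these constants gives vectors $\varphi_t$ supported on $t$, with the same differences as the $\bar\zeta_t$. Therefore

$$o=\sum_a\varphi_t(a)\,p_a$$

does not depend on $t$.

Each $\varphi_t$ is positive at the middle of $t$. For a child, this holds because its hexagon is convex: $\varphi_{klj}-\varphi_{ikj}$ points along the flip, and $\varphi_{ikl}-\varphi_{ilj}$ points against it. For a parent, it holds because strict wideness makes $\varphi_{ilj}-\varphi_{ikj}$ point along the flip. By Cramer's rule,

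$$\det(p_i,o,p_j)>0\qquad\text{whenever } j\ge i+2. \tag{8}$$

The pair $0n$ in (8) keeps $-o$ out of the cone over the polygon. The pairs $02$ and $24$ keep $o$ out of it. So some functional vanishes at $o$ and is positive on every $p_a$. After rescaling, we may choose coordinates with $o=(0,0,1)$ and $p_a=(1,x_a,y_a)$, where $x_i<x_j$ for $j\ge i+2$.

The assignment $\bar\zeta_t\mapsto\varphi_t$ now identifies the ambient space of $P$ with the space of affine dependencies of $x$. Under it, $r=y$ and $\varphi_t=\lambda_t/\lambda_t(y)$, with $\lambda_t(y)>0$.

Let $y'$ be a functional maximized on the fully painted facet. It is positive on $\zeta_t$ for the triangles $t=(k-1,k,k+1)$, since those edges enter that facet. Strict wideness passes positivity from child to parent. So all $\lambda_t(y')>0$, and $(x,y,y')$ is a pair of polygons.

By convexity of the hexagon, the painted flip in $Q$ is a positive multiple of $\varphi'_{klj}-\varphi'_{ikj}$. Thus $P$ and $M(x,y,y')$ have the same directed edges up to positive factors, and so the same normal fan.

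**Contractibility.** The fan is equivalent to the following data: a point of $\mathcal C_{n+1}$, a ray $o$ satisfying (8), and a ray $y'$ with all $\lambda_t(y')>0$. The last two range over open convex cones. These cones are nonempty: take $-o$ just outside the midpoint of the edge $0n$, and take $y'=y$. So the fans form a contractible manifold of dimension $(2n-6)+2+(n-2)$. Formula (3) gives local continuous choices of polytopes, and Lemma 2 applies. ∎

### 4.2. Permutahedra

*Proof of Theorem 8.* Pull the vertices of a combinatorial cube in an order that extends inclusion. This gives a regular triangulation whose maximal simplices are the maximal chains. The diagonal fan is the link of an interior edge of this triangulation, so it is complete and polytopal. Its wall relations come from the quadrilateral faces of the cube:

$$\alpha\,v_{S\cup i}+\beta\,v_{S\cup j}=\gamma\,v_{S\cup ij}+\gamma'v_S,\qquad\alpha,\beta,\gamma,\gamma'>0, \tag{9}$$

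where $v_\emptyset=v_{[n]}=0$. By Section 1.2, having wall relations of the form (9) is exactly roundness.

Conversely, suppose (9) holds. Put $e_i=v_{\{i\}}$ and $f_j=v_{[n]\setminus j}$. For a proper subset $S$, relation (9) shows that the $e_i$ with $i\in S$ span all $v_{S'}$ with $S'\subseteq S$. These include the $|S|$ independent rays of a chain, so the $e_i$ are independent. Modulo the $e_j$ with $j\in S\setminus i$, relation (9) gives $e_i\doteq v_S$. So $v_S$ is a positive combination of the $e_i$ with $i\in S$.

The unique dependency among all the $e_i$ has positive coefficients. Indeed, modulo the other $n-2$ vectors, $e_i\doteq f_j$ and $e_j\doteq f_i$, and these lie on opposite sides of a wall. The same statements hold for the $f_j$, with $S$ replaced by its complement.

Now consider the $(n+1)$-dimensional cone

$$C=\Bigl\{(a,b)\in\mathbb R^{2n}_{\ge0}\ :\ \sum_i a_ie_i=\sum_j b_jf_j\Bigr\}.$$

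For each $S\subseteq[n]$ it contains a vector $w_S$ in which $a$ has support $S$, $b$ has support $[n]\setminus S$, and $\sum a_ie_i=v_S$. The $n$ vectors involved span the ambient space of dimension $n-1$, so $w_S$ spans an extreme ray. This ray lies on exactly $n$ of the coordinate hyperplanes. It is therefore simple, and its $n$ neighbors are the rays $w_{S\triangle i}$.

The graph of a polytope is connected, so there are no other extreme rays. Thus $C$ is the cone over a combinatorial cube, and the map $(a,b)\mapsto\sum a_ie_i$ shows that our fan is its diagonal fan.

If the fan came from a cube, we recover that cube. Take for $a$ the coordinates modulo $w_\emptyset$ in the basis $w_{\{i\}}$, and for $b$ the coordinates modulo $w_{[n]}$ in the basis $w_{[n]\setminus j}$. So the two constructions are continuous and mutually inverse.

The realization space of the cube is contractible [AKN]. It fibers over the space of projective classes, with the open convex set of hyperplanes at infinity as fiber. So the space of projective classes is contractible, and Lemma 2 finishes the proof. ∎

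### 4.3. What remains

Theorems 7 and 8 cover round realizations only. We do not know whether every locally convex multiplihedron or permutahedron is a limit of round ones. For associahedra, the next case of the Ceballos–Ziegler problem is the whole manifold of Theorem 5(3), where some $s_{ij}$ may be negative. We have not determined its topology.
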